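\documentclass{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\title{Gauss congruences, supercongruences and Milnor $K$-theory}
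\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the rational functions, in any number of variables, whose
Laurent coefficients satisfy Gauss congruences. The congruences hold for all
prime powers dividing $M$ if and only if the function is congruent modulo $M$
to an integer combination of determinants of logarithmic derivatives. This
answers a question of Beukers, Houben and Straub modulo $M$, and it shows that
the Gauss property is preserved by arbitrary rational substitutions. We also
identify a general mechanism behind supercongruences modulo $p^{2r}$. They
follow from Steinberg relations in Milnor $K$-theory and, $p$-adically for odd
$p$, they all arise in this way. Applications include the $A$-polynomials of
knots.
\end{abstract}

\section{Introduction}

Let $f=P/Q$ be a quotient of Laurent polynomials in $\bx=(x_1,\ldots,x_n)$ with
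integer coefficients. Each vertex $\bv$ of the Newton polytope $N(Q)$ gives a
Laurent expansion $f=\sum_{\bk}f_{\bk}\bx^{\bk}$. It is obtained by factoring
the term $q_{\bv}\bx^{\bv}$ out of $Q$ and using the geometric series. For a
prime $p\nmid q_{\bv}$, the \emph{Gauss congruences} are
\begin{equation}\label{eq:gauss}
  f_{\bk p^r}\equiv f_{\bk p^{r-1}}\pmod{p^r}
  \qquad(\bk\in\ZZ^n,\ r\geq1).
\end{equation}
If they hold for almost all primes, meaning all but finitely many, then $f$ is
said to have the \emph{Gauss property}. This does not depend on $\bv$.

Beukers, Houben and Straub \cite{bhs} found a large supply of such functions.
Write $\theta_i=x_i\,\partial/\partial x_i$. They proved that, for nonzero
$u_1,\ldots,u_n\in\QQ(\bx)$, the \emph{logarithmic determinant}
\begin{equation}\label{eq:det}
  D(u_1,\ldots,u_n)=\det\left(\frac{\theta_iu_j}{u_j}\right)_{i,j=1,\ldots,n}
\end{equation}
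has the Gauss property. (Their determinants of size $m<n$ are the cases with
$u_j=x_j$ for $j>m$.) They asked for a characterization of all rational
functions with the Gauss property, and proposed the following candidate.

\begin{question}[{\cite[Question~1.2]{bhs}}]\label{q:bhs}
Is every rational function with the Gauss property a $\QQ$-linear combination
of logarithmic determinants?
\end{question}

For $n=1$ the answer is yes, by a theorem of Minton \cite{minton}; see
\cite{dr} for algebraic functions of one variable. In \cite{bhs} the answer is
shown to be yes if $Q$ is linear in all variables but one, or is a quadric in
two variables. Further functions with the Gauss property are constructed in
\cite{bv1}.

Our first result, proved in Section~\ref{sec:class}, is a converse to the
theorem of \cite{bhs} with no restriction on $n$ or $Q$. We call two rational
functions \emph{congruent modulo $M$} if their difference is $M\cdot A/B$,
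where $A,B\in\ZZ[\bx]$ and the content of $B$ is prime to $M$.

\begin{theorem}\label{thm:main}
Let $f=P/Q$ be expanded at the vertex $\bv$, and let $M\geq1$ be prime to
$q_{\bv}$. The following are equivalent:
\begin{enumerate}
\item[(a)] The congruence \eqref{eq:gauss} holds for all $\bk\in\ZZ^n$ and all
prime powers $p^r$ dividing $M$.
\item[(b)] $f$ is congruent modulo $M$ to a $\ZZ$-linear combination of
logarithmic determinants.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
A function $f\in\QQ(\bx)$ has the Gauss property if and only if there is an
$N\geq1$ such that, for every $M$ prime to $N$, $f$ is congruent modulo $M$ to
a $\ZZ$-linear combination of logarithmic determinants.
\end{corollary}

The combination may depend on $M$, so we do not settle Question~\ref{q:bhs} as
posed. What remains is a local--global problem, namely whether a single
combination can serve for all $M$. Corollary~\ref{cor:main} is nevertheless
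strong enough for the application of Question~\ref{q:bhs} that is singled out
in \cite{bhs}. There, the next statement is proved when each $g_j$ depends only
on $x_j$, and is otherwise conditional on a positive answer. We prove it in
Section~\ref{sec:subst}.

\begin{theorem}\label{thm:subst}
Let $g_1,\ldots,g_n\in\QQ(\bx)$ be algebraically independent. If
$f\in\QQ(\bx)$ has the Gauss property, then so does
$D(g_1,\ldots,g_n)\,f(g_1,\ldots,g_n)$.
\end{theorem}

A few rational functions satisfy the stronger congruences
\begin{equation}\label{eq:super}
  f_{\bk p^r}\equiv f_{\bk p^{r-1}}\pmod{p^{2r}}
  \qquad(\bk\in\ZZ^n,\ r\geq1),
\end{equation}
which we call the \emph{supercongruences} for $p$. One of them is
\begin{equation}\label{eq:apery}
  \frac{1}{(1-x_1-x_2)(1-x_3-x_4)-x_1x_2x_3x_4},
\end{equation}
whose diagonal coefficients are the Ap\'ery numbers \cite{straub}. As Beukers
and Vlasenko remark in \cite{bv3}, little is known about a general mechanism
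behind such congruences. For \eqref{eq:super}, we provide one.

Recall that the Milnor $K$-group $K_m(E)$ of a field $E$ is the quotient of
$(E^\times)^{\otimes m}$ by the \emph{Steinberg tensors}, those with two
adjacent entries $g$ and $1-g$. The class of $u_1\otimes\cdots\otimes u_m$ is
the \emph{symbol} $\{u_1,\ldots,u_m\}$. Formula \eqref{eq:det} defines a linear
map $D:K_n(\QQ(\bx))\otimes\QQ\to\QQ(\bx)$.

\begin{theorem}\label{thm:super}
Let $\xi\in K_n(\QQ(\bx))\otimes\QQ$, and suppose that
\[
  \xi\cdot\{x_1\}=\cdots=\xi\cdot\{x_n\}=0
  \quad\text{in }K_{n+1}(\QQ(\bx))\otimes\QQ .
\]
Then $D(\xi)$ satisfies the supercongruences for almost all primes.
\end{theorem}

This result has a $p$-adic converse in the spirit of Theorem~\ref{thm:main}.
The \emph{Gauss valuation} $\nu_p$ on $\QQ(\bx)$ assigns to a polynomial the
least $p$-adic valuation of its coefficients. Let $\cE$ be the completion of
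$\QQ(\bx)$ with respect to $\nu_p$.

\begin{theorem}\label{thm:converse}
Let $f=P/Q$ be expanded at $\bv$, and let $p\nmid q_{\bv}$ be an odd prime. The
following are equivalent:
\begin{enumerate}
\item[(a)] $f$ satisfies the supercongruences for $p$.
\item[(b)] For every $s\geq1$ there is a sum $\xi\in K_n(\QQ(\bx))$ of symbols,
with entries of Gauss valuation $0$, such that
\[
  f\equiv D(\xi)\pmod{p^s}\qquad\text{and}\qquad
  \xi\cdot\{x_i\}\in p^sK_{n+1}(\cE)\quad(i=1,\ldots,n).
\]
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:super}. The hypothesis of
Theorem~\ref{thm:super} can be checked without any formula for the
coefficients, as we do for \eqref{eq:apery} in Example~\ref{eg:apery}. That
function even satisfies congruences modulo $p^{3r}$ \cite{straub}; we do not
treat moduli beyond $p^{2r}$. In Section~\ref{sec:log} we show that
$\theta_iQ/Q$ satisfies the supercongruences when $Q$ is the $A$-polynomial of
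a knot or an $F$-polynomial of a cluster algebra. We also determine exactly
which curves of genus zero have this property.

Let us indicate what we take from earlier work. The source of all symbols is
the theorem of Bloch, Kato and Gabber on logarithmic forms in characteristic
$p$ \cite{bk}. The map $\rho$ of Section~\ref{sec:det} is Kato's syntomic
symbol \cite{kato}. For $p$ large compared to $n$, Theorem~\ref{thm:local} is
closely related to the generation of syntomic cohomology by symbols
\cite{kato,kurihara1}; our argument is direct and covers all primes.
Theorem~\ref{thm:converse} relies on Kurihara's exponential map
\cite{kurihara2}. Links between dilogarithmic integrality and $K_2$ or
algebraic cycles appear in work of Kontsevich and Soibelman
\cite[Section~6]{ks} and of Schwarz, Vologodsky and Walcher \cite{svw}.

\section{Preliminaries and the Cartier operator}\label{sec:prelim}

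Fix a prime $p$, and let $R$ be the valuation ring of $\cE$. Its maximal ideal
is $pR$, and its residue field is $\kappa=\FF_p(\bx)$. For rational functions,
congruence modulo $p^sR$ is congruence modulo $p^s$ in the sense of the
introduction.

The derivations $\theta_i$ and the substitution
$\phi(g)=g(x_1^p,\ldots,x_n^p)$ extend continuously to $R$, and
$\phi(g)\equiv g^p \pmod p$. The monomials $\bx^{\ba}$ with
$\ba\in\{0,\ldots,p-1\}^n$ form a basis of $\kappa$ over $\kappa^p$. By
successive approximation, every $g\in R$ therefore has a unique expression
\begin{equation}\label{eq:basis}
  g=\sum_{\ba}\phi(g_{\ba})\,\bx^{\ba},\qquad g_{\ba}\in R .
\end{equation}
The \emph{Cartier operator} is $Ug=g_{\boldsymbol 0}$. From
\begin{equation}\label{eq:theta}
  \theta_i\bigl(\phi(h)\bx^{\ba}\bigr)
  =\phi\bigl((a_i+p\theta_i)h\bigr)\bx^{\ba}
\end{equation}
we obtain the rules
\begin{equation}\label{eq:rules}
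  U\phi=1,\qquad\theta_i\phi=p\,\phi\theta_i,\qquad U\theta_i=p\,\theta_iU .
\end{equation}

\begin{lemma}\label{lem:coeff}
Let $f=P/Q$ be expanded at $\bv$, where $p\nmid q_{\bv}$, and let $r,t\geq1$.
Then $f_{\bk p^r}\equiv f_{\bk p^{r-1}}\pmod{p^t}$ for all $\bk$ if and only if
$U^rf\equiv U^{r-1}f\pmod{p^tR}$.
\end{lemma}

\begin{proof}
Choose a linear form $w$ on $\mathbb{R}^n$, with $\QQ$-linearly independent
coefficients, whose minimum on $N(Q)$ is attained at $\bv$. Let $H_t$ be the
ring of series $\sum c_{\bk}\bx^{\bk}$ over $\ZZ/p^t$ which, for every $C$, have
only finitely many nonzero terms with $w(\bk)<C$. By the geometric series,
$H_1$ is a field. Hence a polynomial that is nonzero modulo $p$ is a unit in
$H_t$, and we obtain a ring homomorphism $\iota:R/p^tR\to H_t$. It is
injective, because each nonzero element of $R/p^tR$ is a unit times $p^i$ with
$i<t$.

The Laurent expansion of $f$ defines an element of $H_t$ whose product with $Q$
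is $P$, so it equals $\iota(f)$. Since $\iota$ commutes with $x_i\mapsto x_i^p$,
it follows from \eqref{eq:basis} that $\iota$ transforms $U$ into
$\sum c_{\bk}\bx^{\bk}\mapsto\sum c_{p\bk}\bx^{\bk}$.
\end{proof}

Note that $U^rf-U^{r-1}f=U^r(f-\phi f)$. Thus the Gauss congruences say that
$U^r(f-\phi f)\in p^rR$ for all $r$, and the supercongruences say that
$U^r(f-\phi f)\in p^{2r}R$ for all $r$. Put
\[
  \Theta=\Theta^1=\sum_i\theta_iR,\qquad\Theta^2=\sum_i\theta_i\Theta .
\]
The next lemma is a variant of the criterion for formal derivatives in
\cite{bv1,bv3}.

\begin{lemma}\label{lem:deriv}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item[(a)] $U^r\Theta^j\subseteq p^{jr}\Theta^j$ and $\ker U\subseteq\Theta^j$.
\item[(b)] If $g\in R$ and $U^rg\in p^{jr}R$ for $0\leq r\leq t$, then
$g\in\Theta^j+p^{jt}R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{eq:rules}. The kernel of $U$ is spanned
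by the elements $\phi(h)\bx^{\ba}$ with $\ba\neq\boldsymbol0$ in
\eqref{eq:basis}. If $a_i\neq0$, then $a_i+p\theta_i$ is invertible on $R$, so
\eqref{eq:theta} shows that $\phi(h)\bx^{\ba}\in\theta_i^jR$. For (b), write
\[
  g=\sum_{r=0}^{t-1}\phi^r(1-\phi U)U^rg+\phi^tU^tg .
\]
The last term is in $p^{jt}R$. The operator $1-\phi U$ maps into $\ker U$, so
the $r$th summand lies in $p^{jr}\phi^r\Theta^j$. By \eqref{eq:rules}, this is
contained in $\Theta^j$.
\end{proof}

\section{Logarithmic determinants and Kato's symbol}\label{sec:det}

Let $\Omega^\bullet$ be the exterior algebra over $R$ on the forms
$e_i=\md x_i/x_i$, with the differential given by $\md g=\sum_i(\theta_ig)e_i$.
Put $e=e_1\wedge\cdots\wedge e_n$, so that $\md\Omega^{n-1}=\Theta e$. We let
$\phi$ and $U$ act on a form through its coefficients with respect to the
$e_{i_1}\wedge\cdots\wedge e_{i_m}$. Then $\phi$ is multiplicative, and
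\[
  \md\phi=p\,\phi\,\md,\qquad U\md=p\,\md U .
\]

Let $T^m=(R^\times)^{\otimes m}$, written additively. Define
$\ell:T^m\to\Omega^m$ and $D:T^n\to R$ by
\[
  \ell(u_1\otimes\cdots\otimes u_m)
  =\frac{\md u_1}{u_1}\wedge\cdots\wedge\frac{\md u_m}{u_m},
  \qquad \ell(\alpha)=D(\alpha)\,e .
\]
This agrees with \eqref{eq:det}. Every nonzero rational function is a power of
$p$ times a unit of $R$, and constant factors do not change \eqref{eq:det}.
Hence $D(T^n)$ contains all logarithmic determinants.

The homomorphism
\[
  \lambda:R^\times\to R,\qquad\lambda(u)=\frac1p\log\frac{u^p}{\phi(u)},
\]
satisfies $\md\lambda(u)=\ell(u)-\phi\ell(u)$ and $\lambda(x_i)=0$. Following
\cite{kato}, define $\rho:T^m\to\Omega^{m-1}$ by
\[
  \rho(u_1\otimes\cdots\otimes u_m)=\sum_{j=1}^m(-1)^{j-1}\lambda(u_j)\,
  \ell(u_1\otimes\cdots\otimes u_{j-1})\wedge
  \phi\ell(u_{j+1}\otimes\cdots\otimes u_m).
\]
The forms $\ell(u)$ and $\phi\ell(u)$ are closed, so the derivative of this sum
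telescopes:
\begin{equation}\label{eq:drho}
  \md\rho(\alpha)=\ell(\alpha)-\phi\ell(\alpha).
\end{equation}
Directly from the definition, for $\alpha\in T^a$ and $\beta\in T^b$,
\begin{equation}\label{eq:product}
  \rho(\alpha\otimes\beta)
  =\rho(\alpha)\wedge\phi\ell(\beta)+(-1)^a\ell(\alpha)\wedge\rho(\beta).
\end{equation}
We first recover the theorem of \cite{bhs}, in a form valid for every prime.

\begin{proposition}\label{prop:easy}
If $L\in D(T^n)$, then $U^rL\equiv U^{r-1}L\pmod{p^r}$ for all $r\geq1$.
\end{proposition}

\begin{proof}
By \eqref{eq:drho}, $L-\phi L\in\Theta$. Apply Lemma~\ref{lem:deriv}(a).
\end{proof}

\section{A classification result}\label{sec:class}

We use the following theorem \cite[Theorem~2.1]{bk}.

\begin{theorem}[Bloch--Kato--Gabber]\label{thm:bkg}
Let $E$ be a field of characteristic $p$. The map
$\{u_1,\ldots,u_m\}\mapsto\frac{\md u_1}{u_1}\wedge\cdots\wedge
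\frac{\md u_m}{u_m}$ is an isomorphism from $K_m(E)/p$ onto the kernel of the
additive map
\[
  \Omega_E^m\to\Omega_E^m/\md\Omega_E^{m-1},\qquad
  h\,\frac{\md u_1}{u_1}\wedge\cdots\wedge\frac{\md u_m}{u_m}\mapsto
  (h^p-h)\,\frac{\md u_1}{u_1}\wedge\cdots\wedge\frac{\md u_m}{u_m}.
\]
\end{theorem}

Put $\cL=D(T^n)$ and $\cL_s=\cL+p^sR$. Each unit of $R$ is congruent modulo
$p^s$ to a rational function. Therefore $\cL_s$ consists of the elements of $R$
that are congruent modulo $p^s$ to a $\ZZ$-linear combination of logarithmic
determinants.

\begin{lemma}\label{lem:modp}
If $h\in R$ and $Uh\equiv h\pmod p$, then $h\in\cL_1$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $h^p-h\equiv\phi Uh-h$, and
$\phi Uh-h\in\ker U\subseteq\Theta$. Thus $(h^p-h)e$ is exact over $\kappa$.
Apply Theorem~\ref{thm:bkg} and lift the entries of the resulting symbols to
$R^\times$.
\end{proof}

This lemma cannot simply be iterated. If $f$ satisfies the Gauss congruences
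and $f=L+pf'$ with $L\in\cL$, then $f'$ need not satisfy any of them. The next
lemma allows us to first replace $f$ by an element that is fixed by $U$ to high
order.

\begin{lemma}\label{lem:exact}
For every $s\geq1$, we have $p\Theta\subseteq\cL_s$.
\end{lemma}

\begin{proof}
For $u\in R^\times$, the element
$\theta_iu/u=D(x_1,\ldots,x_{i-1},u,x_{i+1},\ldots,x_n)$ is in $\cL$. Let
$g\in R$. If $p$ is odd, then $u=\exp(pg)$ gives $p\theta_ig\in\cL$.

Suppose that $p=2$. Then $u=\exp(4g)$ gives $4\Theta\subseteq\cL$. Moreover,
\[
  \log(1+2g)\equiv2g-2g^2\equiv2(g-\phi g)\pmod{4R},
\]
so $u=1+2g$ gives $2\theta_i(g-\phi g)\in\cL$. Applying this to
$g,\phi g,\ldots,\phi^{s-1}g$ and adding, we get
$2\theta_ig-2\theta_i\phi^sg\in\cL$. Finally, $\theta_i\phi^sg\in2^sR$ by
\eqref{eq:rules}.
\end{proof}

\begin{theorem}\label{thm:local}
An element $f\in R$ lies in $\cL_s$ if and only if
\begin{equation}\label{eq:level}
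  U^rf\equiv U^{r-1}f\pmod{p^r}\qquad\text{for }1\leq r\leq s .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:easy}, the elements of $\cL_s$ satisfy
\eqref{eq:level}.

Let $f$ be any element satisfying \eqref{eq:level}. Then $g=(f-Uf)/p$ has
$U^rg\in p^rR$ for $0\leq r\leq s-1$. By Lemma~\ref{lem:deriv}(b), $f-Uf$ lies
in the group $p\Theta+p^sR$. This group is stable under $U$, and it is
contained in $\cL_s$ by Lemma~\ref{lem:exact}. Hence
\begin{equation}\label{eq:move}
  f-U^rf\in\cL_s\qquad\text{for all }r\geq0 .
\end{equation}
Applied to the elements of $\cL_s$, this shows that $U\cL_s\subseteq\cL_s$.

The element $h=U^{s-1}f$ satisfies $Uh\equiv h\pmod{p^s}$. In view of
\eqref{eq:move}, it suffices to show that every $h\in R$ with this property
lies in $\cL_s$. We use induction on $s$, the case $s=1$ being
Lemma~\ref{lem:modp}. Let $s>1$. Choose $L\in\cL$ with $h\equiv L\pmod p$, and
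put $L'=U^{s-1}L\in\cL_s$. By Proposition~\ref{prop:easy},
\[
  L'\equiv L\pmod p,\qquad UL'\equiv L'\pmod{p^s}.
\]
Therefore $h=L'+ph'$ with $h'\in R$ and $Uh'\equiv h'\pmod{p^{s-1}}$. By
induction, $h'\in\cL_{s-1}$, and so $h\in\cL_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For $M=p^s$, the theorem follows from Lemma~\ref{lem:coeff} and
Theorem~\ref{thm:local}. This also shows that (b) implies (a) for general
$M=\prod p^{s_p}$.

Assume (a). For each $p\mid M$, choose an integer combination $L_p$ of
logarithmic determinants with $f\equiv L_p\pmod{p^{s_p}}$. Choose an integer
$c_p$ that is $1$ modulo $p^{s_p}$ and $0$ modulo $M/p^{s_p}$. Logarithmic
determinants have nonnegative Gauss valuation at every prime, so
$f\equiv\sum_pc_pL_p\pmod M$.

For the corollary, take $N$ divisible by $q_{\bv}$ and by the exceptional
primes.
\end{proof}

\begin{remark}
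At a single prime, congruence cannot be improved to equality. The function
$px_1$ satisfies the Gauss congruences for $p$ and for no other prime. It is
thus a $p$-adic limit of combinations of logarithmic determinants, but it is
not itself such a combination.
\end{remark}

\section{Rational substitutions}\label{sec:subst}

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
Write $\bg=(g_1,\ldots,g_n)$ and $J=D(g_1,\ldots,g_n)\neq0$. By the chain rule,
\[
  J\cdot D(u_1,\ldots,u_n)(\bg)=D\bigl(u_1(\bg),\ldots,u_n(\bg)\bigr).
\]
So the linear map $h\mapsto J\,h(\bg)$ sends logarithmic determinants to
logarithmic determinants. By Corollary~\ref{cor:main}, it remains to show that
this map preserves $\nu_p$ for almost all $p$.

Let $p$ be such that $g_1,\ldots,g_n$ and $J$ are units of $R$. We claim that
the images $\bar g_j\in\kappa$ are algebraically independent over $\FF_p$. If
not, let $B$ be a nonzero polynomial of least degree with
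$B(\bar g_1,\ldots,\bar g_n)=0$. The Jacobian of the $\bar g_j$ is nonzero, so
all partial derivatives of $B$ vanish at $(\bar g_1,\ldots,\bar g_n)$. By
minimality they are zero. Then $B$ is a $p$th power, which contradicts
minimality.

Consequently, if $A\in\ZZ[\bx]$ is nonzero modulo $p$, then $A(\bg)$ is a unit
of $R$. It follows that $\nu_p(J\,h(\bg))=\nu_p(h)$ for all $h\in\QQ(\bx)$.
\end{proof}

In particular, the Gauss property is a birational invariant of the differential
form $f\,\md x_1\wedge\cdots\wedge\md x_n/(x_1\cdots x_n)$.

\begin{example}
If $f(x,y)$ has the Gauss property, then so does
$\frac{x-y}{x+y}\,f(x+y,xy)$.
\end{example}

\section{Supercongruences}\label{sec:super}

Throughout this section, $p$ is odd. The following observation is the reason
why the products $\xi\cdot\{x_i\}$ appear.

\begin{lemma}\label{lem:second}
Let $\alpha\in T^n$ and $s\geq1$. If
$\rho(\alpha\otimes x_i)\in\md\Omega^{n-1}+p^s\Omega^n$ for $i=1,\ldots,n$,
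then $D(\alpha)-\phi D(\alpha)\in\Theta^2+p^sR$.
\end{lemma}

\begin{proof}
Since $\lambda(x_i)=0$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:wedge}
  \rho(\alpha\otimes x_i)=\rho(\alpha)\wedge e_i .
\end{equation}
The hypothesis thus says that the $n$ coefficients of $\rho(\alpha)$ lie in
$\Theta+p^sR$. Now apply \eqref{eq:drho}.
\end{proof}

Next, we need that $\rho$ respects the Steinberg relation. This goes back to
\cite{kato}. We include a proof, based on the modified dilogarithm of
\cite{coleman}.

\begin{lemma}\label{lem:steinberg}
Let $\sigma=g\otimes(1-g)$ with $g,1-g\in R^\times$, or let
$\sigma=u\otimes u'+u'\otimes u$ with $u,u'\in R^\times$. Then
$\rho(\alpha\otimes\sigma\otimes\beta)$ is exact for all tensors $\alpha,\beta$
of units.
\end{lemma}

\begin{proof}
In both cases $\ell(\sigma)=0$, so \eqref{eq:product} gives
$\rho(\alpha\otimes\sigma\otimes\beta)
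=\pm\ell(\alpha)\wedge\rho(\sigma)\wedge\phi\ell(\beta)$. It suffices to show
that $\rho(\sigma)\in\md R$. In the second case,
$\rho(\sigma)=-\md(\lambda(u)\lambda(u'))$.

For the first case, consider $P_j(z)=\sum_{m\geq1,\,p\nmid m}z^m/m^j$ for
$j=1,2$. Modulo $p^t$, the coefficients have period $p^t$, so $P_j$ is
congruent to a polynomial divided by $1-z^{p^t}$. Hence $P_j$ lies in the
$p$-adic completion of $\ZZ[z,(1-z)^{-1}]$ and can be evaluated at $z=g$. In
that ring,
\[
  zP_2'(z)=P_1(z)=-\frac1p\log\frac{(1-z)^p}{1-z^p}.
\]
We also use the rational functions
$\Li_{-j}(z)=(z\frac{\md}{\md z})^j\frac{z}{1-z}\in\ZZ[z,(1-z)^{-1}]$ for
$j\geq0$.

Put $h=\phi(g)$ and $\lambda=\lambda(g)$, so that $g^p=h\exp(p\lambda)$. By
Taylor's formula,
\[
  S:=-\frac1p\log\frac{1-g^p}{1-h}
  =\sum_{j\geq1}\frac{p^{j-1}\lambda^j}{j!}\Li_{1-j}(h),
\]
and we have $\lambda(1-g)=-P_1(g)-S$. Define
\[
  \Lambda=P_2(g)+\sum_{j\geq2}\frac{p^{j-2}\lambda^j}{j!}\Li_{2-j}(h).
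\]
As $p$ is odd, the numbers $p^{j-2}/j!$ are $p$-adic integers tending to $0$,
so $\Lambda\in R$. Using $\md\lambda=\ell(g)-\phi\ell(g)$ and
$\md h/h=p\,\phi\ell(g)$, we find
\begin{align*}
  \md\Lambda
  &=P_1(g)\,\ell(g)+S\,\bigl(\ell(g)-\phi\ell(g)\bigr)
    +\Bigl(S-\frac{\lambda h}{1-h}\Bigr)\phi\ell(g)\\
  &=-\lambda(1-g)\,\ell(g)+\lambda(g)\,\phi\ell(1-g)
  =\rho(\sigma).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We may multiply $\xi$ by a positive integer. We can therefore assume that $\xi$
is the class of a tensor $\alpha\in(\QQ(\bx)^\times)^{\otimes n}$, and that
each $\alpha\otimes x_i$ is an integer combination of Steinberg tensors. Only
finitely many rational functions occur in these $n$ identities, and for almost
all $p$ they are units of $R$. Applying the homomorphism
$\QQ(\bx)^\times\to R^\times$, $u\mapsto p^{-\nu_p(u)}u$, we see that the same
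identities then hold in $T^{n+1}$.

By Lemma~\ref{lem:steinberg}, each $\rho(\alpha\otimes x_i)$ is exact. By
Lemma~\ref{lem:second}, $f=D(\alpha)$ satisfies $f-\phi f\in\Theta^2+p^sR$ for
every $s$. Hence $U^r(f-\phi f)\in p^{2r}R$ for all $r$, by
Lemma~\ref{lem:deriv}(a). We conclude by Lemma~\ref{lem:coeff}.
\end{proof}

\begin{example}\label{eg:apery}
Let $1/Q$ be the function \eqref{eq:apery}, and put $A=1-x_1-x_2$. Consider
$\xi=\{u_1,u_2,u_3,u_4\}$ with
\[
  u_1=\frac{x_1}{1-x_1},\quad u_2=\frac{x_2}{A},\quad
  u_3=\frac{x_3}{1-x_3},\quad u_4=\frac{x_4(A+x_1x_2x_3)}{Q}.
\]
The matrix in \eqref{eq:det} is triangular with diagonal entries $1+u_j$, and
their product is $D(\xi)=1/Q$.

We work modulo torsion, where $\{u,u\}=\{u,1+u\}=0$. The symbol
$\{u_1,u_2\}=\{u_1(1+u_2),u_2\}$ is annihilated by
\[
  1+u_1=\frac1{1-x_1},\qquad 1+u_2=\frac{1-x_1}{A},\qquad
  1+u_1(1+u_2)=\frac{1-x_2}{A},
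\]
and hence by $b=(1-x_1)(1-x_2)/A$. Therefore $\xi=\{u_1,u_2,bu_3,u_4\}$. So
$\xi$ is annihilated by $1+bu_3$, as well as by all $u_j$ and $1+u_j$. Since
\begin{gather*}
  x_1=\frac{u_1}{1+u_1},\qquad x_2=\frac{u_2}{(1+u_1)(1+u_2)},\\
  x_3=\frac{u_3}{1+u_3},\qquad x_4=\frac{u_4}{(1+u_4)(1+bu_3)},
\end{gather*}
the hypothesis of Theorem~\ref{thm:super} holds.
\end{example}

For the converse we need to know that $\rho$ loses no information in degree
$n+1$. Let $\widehat K_{n+1}(\cE)=\varprojlim_tK_{n+1}(\cE)/p^t$. We use three
known facts.
\begin{enumerate}
\item[(K1)] There is a homomorphism $\exp_p:\Omega^n\to\widehat K_{n+1}(\cE)$
with
\[
  \exp_p\bigl(a\,\ell(u_1\otimes\cdots\otimes u_n)\bigr)
  =\{\exp(pa),u_1,\ldots,u_n\},
\]
whose kernel is the $p$-adic closure of $p\,\md\Omega^{n-1}$. This is
Kurihara's theorem \cite[Section~13.1]{kurihara2}. It applies because $p$ is
odd and is a uniformizer of $\cE$.
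\item[(K2)] The kernel of the tame symbol
$\partial:K_{n+1}(\cE)\to K_n(\kappa)$ is generated by the symbols of units
\cite[Proposition~7.1.7]{gs}.
\item[(K3)] The group $K_n(\kappa)$ has no $p$-torsion \cite{izhboldin}.
\end{enumerate}

\begin{proposition}\label{prop:kernel}
Let $\gamma\in T^{n+1}$ and $s\geq1$. The class of $\gamma$ lies in
$p^sK_{n+1}(\cE)$ if and only if
$\rho(\gamma)\in\md\Omega^{n-1}+p^s\Omega^n$.
\end{proposition}

\begin{proof}
Say that $\mu\in\Omega^n$ \emph{represents} $\gamma$ if $\gamma$ has class
$\exp_p(\mu)$ in $\widehat K_{n+1}(\cE)$ and
\[
  \rho(\gamma)\equiv(p-\phi)\mu\pmod{\md\Omega^{n-1}+p^t\Omega^n}
  \qquad\text{for all }t .
\]
We first show that every $\gamma$ has a representative. The tensors of
Lemma~\ref{lem:steinberg} are represented by $0$. For $a\in R$ and
$\beta\in T^n$, formulas \eqref{eq:product} and \eqref{eq:drho} give, modulo
exact forms,
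\begin{align*}
  \rho(\exp(pa)\otimes\beta)
  &=(pa-\phi a)\,\phi\ell(\beta)-p\,\md a\wedge\rho(\beta)\\
  &\equiv(pa-\phi a)\,\phi\ell(\beta)
   +pa\bigl(\ell(\beta)-\phi\ell(\beta)\bigr)
  =(p-\phi)\bigl(a\,\ell(\beta)\bigr).
\end{align*}
So $\exp(pa)\otimes\beta$ is represented by $a\,\ell(\beta)$. Permuting the
entries with Lemma~\ref{lem:steinberg}, we see that every tensor with an entry
in $1+pR$ has a representative. These tensors and the Steinberg tensors of
units generate the kernel of the surjection $T^{n+1}\to K_{n+1}(\kappa)$.

Now $K_{n+1}(\kappa)/p=0$ by Theorem~\ref{thm:bkg}, because
$\Omega^{n+1}_\kappa=0$. Starting from $\gamma_0=\gamma$, we can therefore find
$\gamma_j\in T^{n+1}$ such that each $\gamma_j-p\gamma_{j+1}$ has a
representative $\mu_j$. Then $\mu=\sum_jp^j\mu_j$ represents $\gamma$.

Put $W=p\,\md\Omega^{n-1}+p^s\Omega^n$. We show that both conditions of the
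proposition are equivalent to $\mu\in W$. If $\mu\in W$, then the first
condition follows from (K1), and the second from $p\,\phi\,\md=\md\phi$.

If the second condition holds, then
$(p-\phi)\mu\in\md\Omega^{n-1}+p^s\Omega^n$. Applying $U$ gives
$(pU-1)\mu\in W$. Since $W$ is stable under $U$ and contains $p^s\Omega^n$, it
follows that $\mu\in W$.

Finally, suppose that $\gamma$ has class $p^s\eta$ with $\eta\in K_{n+1}(\cE)$.
Then $p^s\partial\eta=0$, so $\partial\eta=0$ by (K3). By (K2), $\eta$ is the
class of an element of $T^{n+1}$, which has a representative $\mu'$. Then
$\exp_p(\mu-p^s\mu')=0$, and $\mu\in W$ by (K1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Assume (b). By Proposition~\ref{prop:kernel} and Lemma~\ref{lem:second}, we
have $f-\phi f\in\Theta^2+p^sR$ for all $s$. This gives (a), as in the proof of
Theorem~\ref{thm:super}.

Assume (a), and fix $s$. By Theorem~\ref{thm:local}, there is an
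$\alpha\in T^n$ with $D(\alpha)\equiv f\pmod{p^s}$. We shall correct $\alpha$
without disturbing this congruence.

By Lemma~\ref{lem:deriv}(b), $f-\phi f\in\Theta^2+p^sR$. So there is a form
$\tau\in\Omega^{n-1}$, with coefficients in $\Theta$, such that
$\md\tau\equiv(f-\phi f)e\pmod{p^s}$. By \eqref{eq:drho}, the form
$\eta=\rho(\alpha)-\tau$ satisfies $\md\eta\equiv0\pmod{p^s}$. Put
\[
  \mu=\sum_{j\geq0}p^jU^{j+1}\eta
     =\sum_I\mu_I\,e_{i_1}\wedge\cdots\wedge e_{i_{n-1}},\qquad
  \beta=\sum_I\exp(p\mu_I)\otimes x_{i_1}\otimes\cdots\otimes x_{i_{n-1}},
\]
where $I=\{i_1<\cdots<i_{n-1}\}$. Then
\[
  \ell(\beta)=p\,\md\mu=\sum_{j\geq0}U^{j+1}\md\eta\equiv0\pmod{p^s},
  \qquad\rho(\beta)=(p-\phi)\mu .
\]
In particular, $D(\alpha+\beta)\equiv f\pmod{p^s}$. Moreover,
\[
  U\bigl(\eta+(p-\phi)\mu\bigr)=U\eta+pU\mu-\mu=0 .
\]
Since $\ker U\subseteq\Theta$, the form
$\rho(\alpha+\beta)=\tau+\eta+(p-\phi)\mu$ has all its coefficients in
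$\Theta$. By \eqref{eq:wedge} and Proposition~\ref{prop:kernel}, the class of
$(\alpha+\beta)\otimes x_i$ lies in $p^sK_{n+1}(\cE)$ for every $i$.

It remains to replace each entry of $\alpha+\beta$ by a rational function
congruent to it modulo $p^{s+1}$. The elements of $1+p^{s+1}R$ are $p^s$th
powers, so this changes the tensor by an element of $p^sT^n$. The resulting
class $\xi$ is as required.
\end{proof}

\section{Logarithmic derivatives of polynomials}\label{sec:log}

Each $\theta_iQ/Q$ is a logarithmic determinant, and so has the Gauss property.
We now ask when it satisfies the supercongruences. All $K$-groups in this
section are tensored with $\QQ$. We use Milnor's theorem \cite{milnor} that an
element of $K_m(E(t))$ comes from $K_m(E)$ if its tame symbols vanish at all
primes of $E[t]$. We also use that $K_m$ of a number field is torsion for
$m\geq2$.

\begin{theorem}\label{thm:log}
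Let $Q\in\ZZ[\bx]$ be nonzero. Suppose that $\{x_1,\ldots,x_n\}=0$ in
$K_n(\QQ(Z))$ for every irreducible component $Z$ of the hypersurface $Q=0$ in
the torus $x_1\cdots x_n\neq0$. Then each $\theta_iQ/Q$ satisfies the
supercongruences for almost all primes.
\end{theorem}

\begin{proof}
By hypothesis, the tame symbol of $\gamma=\{Q,x_1,\ldots,x_n\}$ vanishes along
every prime divisor of the torus. Any element with this property is a
combination of products of the $\{x_i\}$ with coefficients in $K_*(\QQ)$.
Indeed, by Milnor's theorem it has the form $a+b\cdot\{x_n\}$ with
$a,b\in K_*(\QQ(x_1,\ldots,x_{n-1}))$. Its tame symbols along the divisors not
involving $x_n$ show that $a$ and $b$ have the same property, and we use
induction.

Hence $\gamma=\{c,x_1,\ldots,x_n\}$ for some $c\in\QQ^\times\otimes\QQ$. Put
\[
  \xi=\{x_1,\ldots,x_{i-1},Q/c,x_{i+1},\ldots,x_n\}.
\]
Then $D(\xi)=\theta_iQ/Q$. We have $\xi\cdot\{x_i\}=0$ by the choice of $c$,
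and $\xi\cdot\{x_j\}=0$ for $j\neq i$ because $\{x_j,x_j\}=0$. Apply
Theorem~\ref{thm:super}.
\end{proof}

\begin{corollary}
Suppose in addition that $Q(\boldsymbol0)=1$, and write
$Q=\prod_{\bk\neq\boldsymbol0}(1-\bx^{\bk})^{c_{\bk}}$ with $c_{\bk}\in\ZZ$.
There is an $N$ such that $\gcd(k_1,\ldots,k_n)$ divides $c_{\bk}$ in
$\ZZ[1/N]$ for all $\bk$.
\end{corollary}

\begin{proof}
Let $a_{\bk}$ be the coefficients of $-\theta_iQ/Q$. M\"obius inversion gives
$k_ic_{\bk}=\sum_{m\mid\bk}\mu(m)a_{\bk/m}$. Let $p^r$ exactly divide
$\gcd(k_1,\ldots,k_n)$, where $p$ is not exceptional in Theorem~\ref{thm:log}.
Pairing $m$ with $pm$ shows that $p^{2r}\mid k_ic_{\bk}$. Now choose $i$ with
$p^{r+1}\nmid k_i$.
\end{proof}

\begin{example}
Let $A(l,m)$ be the $A$-polynomial of a knot. By \cite[Section~4]{ccgls}, the
symbol $\{l,m\}$ is torsion on every component of the curve $A=0$. Hence, for
every knot, $\theta_lA/A$ and $\theta_mA/A$ satisfy the supercongruences for
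almost all primes.
\end{example}

\begin{example}
Consider a $Y$-pattern with initial variables $x_1,\ldots,x_n$ \cite{fz}. A
mutation inverts one variable $Y_k$ and multiplies the others by powers of
$Y_k$ and $1+Y_k$. So it preserves $\{Y_1,\ldots,Y_n\}$ up to sign, and every
$1+Y_k$ annihilates $\{x_1,\ldots,x_n\}$. By
\cite[Propositions~3.13 and~5.1]{fz}, each new $F$-polynomial is $1+Y_k$ times
a Laurent monomial in the $x_i$ and earlier $F$-polynomials. By induction,
$\{F,x_1,\ldots,x_n\}=0$ for every $F$-polynomial $F$. As in the proof of
Theorem~\ref{thm:log}, each $\theta_iF/F$ satisfies the supercongruences for
almost all primes.
\end{example}

For curves of genus zero we obtain a complete answer. Each edge of the Newton
polygon of $Q\in\ZZ[x,y]$ determines a polynomial in one variable, whose
coefficients are those of $Q$ along the edge. A segment counts as its own edge.
Following \cite{rv}, $Q$ is \emph{tempered} if all roots of these polynomials
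are roots of unity.

\begin{theorem}\label{thm:genus0}
Let $Q\in\ZZ[x,y]$ be nonzero, and suppose that all components of $Q=0$ over
$\overline\QQ$ have geometric genus zero. Then $\theta_xQ/Q$ and $\theta_yQ/Q$
both satisfy the supercongruences for almost all primes if and only if $Q$ is
tempered.
\end{theorem}

\begin{proof}
Suppose that $Q$ is tempered. Let $C\cong\mathbb{P}^1$ be the smooth projective
model of a component of $Q=0$ in the torus over $\overline\QQ$. At a zero or
pole of $x$ or $y$ on $C$, the vector $(\operatorname{ord}x,\operatorname{ord}y)$
is normal to an edge. Up to sign, the tame symbol of $\{x,y\}$ there is a power
of a root of the edge polynomial, as observed in \cite{rv}. So all tame symbols
are roots of unity. By Milnor's theorem, $\{x,y\}=0$ in $K_2(\overline\QQ(C))$.
Algebraic field extensions are injective on $K_2\otimes\QQ$, so
Theorem~\ref{thm:log} applies.

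Conversely, assume the supercongruences. Consider an edge that starts at the
vertex $\bv$ and has primitive direction $\ba$. Write its polynomial as
$q_{\bv}\prod_j(1-\alpha_jt)^{m_j}$, with distinct $\alpha_j$ and
$t=\bx^{\ba}$. The ray through $\ba$ is a face of the cone on which the
expansion at $\bv$ is supported. Hence, for $m\geq1$, the coefficient of
$\bx^{m\ba}$ in $\theta_iQ/Q$ is $-a_is_m$, where $s_m=\sum_jm_j\alpha_j^m$.

Choose $i$ with $a_i\neq0$, and a large prime $p$ that splits completely in the
field generated by the $\alpha_j$. Then $\alpha_j=\omega_j\exp(b_j)$, with
distinct $(p-1)$st roots of unity $\omega_j\in\ZZ_p$ and $b_j\in p\ZZ_p$. By
Lemma~\ref{lem:coeff}, the supercongruences hold at the vertex $\bv$, so
\[
  0=\lim_{r\to\infty}\frac{s_{mp^r}-s_{mp^{r-1}}}{p^{r-1}}
   =m(p-1)\sum_jm_jb_j\omega_j^m\qquad(m\geq1).
\]
Since the $\omega_j$ are distinct, all $b_j$ vanish. Thus the $\alpha_j$ are
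roots of unity.
\end{proof}

\end{document}
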